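# Dualizing complexes of Hecke algebras with arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cautis and Ollivier computed the rigid dualizing complex of the affine Hecke algebra with equal parameters. We compute $\operatorname{Ext}^*_{H^e}(H,H^e)$ for the generic Hecke algebra, or pro-$p$ Hecke algebra, of any Coxeter system of finite rank, with arbitrary parameters in any commutative ring. If the Coxeter system has no finite component and the base is a field, the result is a shifted invertible bimodule exactly when the Coxeter group satisfies Poincaré duality. We deduce the rigid dualizing complex of the pro-$p$ Iwahori–Hecke algebra of every connected reductive $p$-adic group. For affine Hecke algebras we also give a closed formula for the trace over the centre, and a necessary and sufficient condition for being Frobenius over the centre.

## 1. Introduction

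### Previous results

Let $H_{\mathbf a,\mathbf b}$ be the affine Hecke algebra of a reduced root datum with character lattice $X$ and root lattice $Q$. It is defined over $k[\mathbf a,\mathbf b]$, for a field $k$, with relations $(T_s-\mathbf a)(T_s-\mathbf b)=0$. Cautis and Ollivier [CO1, Thm. 1.1] proved that its rigid dualizing complex is ${}_\iota H_{\mathbf a,\mathbf b}[\operatorname{rk}X+2]$ for an explicit involution $\iota$. They also allow regular coefficient rings of finite type over $k$.

They deduced that the specializations $H_{\mathbf q^\pm}$ and $H_0$ are Frobenius over their centres if $X/Q$ is torsion-free, and noted that they had no general description of the trace. In [CO2] they identified the centre of the equal-parameter algebra over $\mathbb C[\mathbf q]$ with the monoid algebra of dominant coweights.

Earlier, Brown, Gordon and Stroppel [BGS] constructed a Frobenius structure on the complex extended affine Hecke algebra with invertible parameter. Ollivier and Schneider [OS] proved that pro-$p$ Iwahori–Hecke algebras of split groups are Gorenstein. For semisimple split groups they also computed the duality on modules of finite length.

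### Setting

Let $R\ne0$ be a commutative ring and write $\otimes=\otimes_R$. Fix the following data.

- A Coxeter system $(W_S,S)$ with $S$ finite.
- A group $\Omega$ acting on $(W_S,S)$ and containing, with finite index, a Poincaré duality group of dimension $r$. Thus $\mathrm H^*(\Omega;\mathbb Z\Omega)$ is $\mathbb Z$ in degree $r$, and $\Omega$ acts on it by a sign $\epsilon_\Omega$. The main example is a finitely generated abelian group of rank $r$, for which $\epsilon_\Omega=1$.
- An extension $1\to N\to\widetilde W\to W\to1$ of $W=W_S\rtimes\Omega$ by a finite group $N$.

Inflate the length function $\ell$ to $\widetilde W$. Its length-zero subgroup $\widetilde\Omega$ is the preimage of $\Omega$. A *Hecke algebra* is an $R$-algebra $H$ with basis $(T_w)_{w\in\widetilde W}$ such that
$$T_vT_w=T_{vw}\quad\text{if }\ell(vw)=\ell(v)+\ell(w),\qquad T_{\dot s}^2=q_sT_{\dot s^2}+c_sT_{\dot s}\quad(s\in S).$$
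Here $\dot s$ is a lift of $s$, $q_s\in R$, and $c_s\in R[N]$ commutes with $T_{\dot s}$. No parameter is assumed invertible. For $N=1$ these are the usual generic Hecke algebras. For the general case see [V1, Sc].

We say that $H$ has *affine type* if $W_S$ is the affine Weyl group of a root system and $\Omega$ is finitely generated abelian. By [V1], the Iwahori and pro-$p$ Iwahori–Hecke algebras of all connected reductive groups over nonarchimedean local fields have affine type.

Consider the condition

> **(PD$_d$)** $W_S$ has no finite irreducible component, and $\mathrm H^i(W_S;RW_S)$ is zero for $i\neq d$ and free of rank one for $i=d$.

It holds for affine Weyl groups of root systems of rank $d$. More generally, it holds whenever $W_S$ has no finite component and acts properly and cocompactly on a contractible $d$-manifold. Cocompact hyperbolic reflection groups are examples.

Under (PD$_d$), $\Omega$ acts on the orientation class of the fundamental chamber by a sign $\epsilon_K$, defined in §3. Put $\epsilon=\epsilon_K\epsilon_\Omega$ and $n=d+r$. We write $H^e=H\otimes H^o$, and ${}_\nu H$ for $H$ with its left action twisted by $\nu$.

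### Results

**Theorem A.** *Let $H$ be any Hecke algebra.*

1. *For all $i\in\mathbb Z$ there is an isomorphism of right $H$-modules*
$$\operatorname{Ext}^{i+r}_{H^e}(H,H^e)\cong \mathrm H^i(W_S;RW_S)\otimes H.$$
2. *Assume (PD$_d$). There is an algebra involution $\nu$ of $H$ with $\nu(T_{\dot s})=c_s-T_{\dot s}$ for $s\in S$ and $\nu(T_\omega)=\epsilon(\omega)T_\omega$ for $\omega\in\widetilde\Omega$. As complexes of bimodules,*
$$\operatorname{RHom}_{H^e}(H,H^e)\cong{}_\nu H[-n].$$
3. *Conversely, let $R$ be a field and let $W_S$ have no finite component. If $\operatorname{RHom}_{H^e}(H,H^e)$ is a shift of an invertible bimodule, then (PD$_d$) holds for some $d$.*

**Theorem B.** *Let $R$ be any finitely generated commutative algebra over a field $k$, with rigid dualizing complex $\mathbf D_R$. If $H$ has affine type, then $H$ is noetherian and its rigid dualizing complex is*
$$\mathbf D_H=\mathbf D_R\otimes{}_\nu H[n].$$
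*Under (PD$_d$) alone, $\mathbf D_H$ still satisfies all the axioms of a rigid dualizing complex, although $H$ need not be noetherian.*

The main theorem of [CO1] is the case of a root datum with $N=1$, $R=k[\mathbf a,\mathbf b]$, $q_s=-\mathbf{ab}$ and $c_s=\mathbf a+\mathbf b$.

For the last theorem, let $(X,\Phi,\Lambda,\check\Phi)$ be a reduced based root datum with simple roots $\alpha_1,\dots,\alpha_d$. Take $N=1$ and $W=\Lambda\rtimes W_0$, with any parameters $q_s,c_s\in R$ that are constant on $W$-conjugacy classes. Let $\Lambda^+$ and $\Lambda^{++}$ be the sets of dominant and strictly dominant elements of $\Lambda$.

Let $(E_w)_{w\in W}$ be the integral Bernstein basis, recalled in §5. Then $A=\bigoplus_{x\in\Lambda}RE_x$ is a commutative subalgebra and $Z=A^{W_0}$ is the centre of $H$. Put $\operatorname{Alt}=\sum_{v\in W_0}\det(v)\,v$ and $\mathfrak a=\operatorname{Alt}(A)$. Define $\tau:H\to\mathfrak a$ by
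$$\tau(E_x)=\sum_{v\in W_0}\det(v)E_{vx}\quad(x\in\Lambda),\qquad \tau(E_w)=0\quad(w\notin\Lambda).$$
Finally, write $\alpha_i(\Lambda)=m_i\mathbb Z$ with $m_i\in\{1,2\}$, and let $Q'\subset X$ be spanned by the $\alpha_i/m_i$.

**Theorem C.** *The following hold for every such root datum, every $R$ and all parameters.*

1. *The pair $(Z,\mathfrak a)$ is isomorphic to $(R[\Lambda^+],R[\Lambda^{++}])$. One has $\tau(ah)=\tau(h\nu(a))$ for $a,h\in H$, and $h\mapsto\tau(h\,\cdot)$ is a bimodule isomorphism ${}_\nu H\to\operatorname{Hom}_Z(H,\mathfrak a)$.*
2. *The following are equivalent:*
   - *(a) $H$ is flat over $Z$;*
   - *(b) $H$ is a free Frobenius extension of $Z$ with Nakayama automorphism $\nu$;*
   - *(c) $X/Q'$ is torsion-free.*

   *In this case there is $\rho\in\Lambda$ with $\alpha_i(\rho)=m_i$ for all $i$. The module $\mathfrak a$ is free over $Z$ on $\operatorname{Alt}(E_\rho)$, and $\tau/\operatorname{Alt}(E_\rho)$ is a Frobenius trace.*

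For example, (c) holds for $\mathrm{Sp}_{2m}$, where $X/Q$ has torsion. It fails for $\mathrm{SL}_m$ with $m\ge3$.

**What is new.** Theorems A and B extend [CO1] to unequal parameters, pro-$p$ algebras, singular coefficient rings and non-affine Coxeter groups. Theorem A(3) shows that the Poincaré duality hypothesis is necessary. Theorem C supplies the trace formula missing from [CO1], and replaces its sufficient condition by a sharp one. We do not claim the description of $Z$ as new (see [V2, CO2]), and include a proof only because we need it in this generality.

The resolution in §2 is a Davis-complex version of those in [OpS, OS, CO1]. The decomposition of its dual by descent sets follows Davis's computation of $\mathrm H^*(W_S;\mathbb ZW_S)$ in [Da, DDJO]. We replace his symmetrizers by Casimir elements, which exist for all parameters. For the group algebra, the criterion in Theorem C(2) goes back to Steinberg [St].

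## 2. A bimodule resolution and its dual

Choose lifts $\dot w$ of all $w\in W$, with $\dot1=1$. For $J\subseteq S$, let $\widetilde W_J$ be the preimage of $W_J$, and let $H_J$ be the subalgebra spanned by the $T_w$ with $w\in\widetilde W_J$. Call $J$ *spherical* if $W_J$ is finite, and then let $w_J$ be its longest element.

The descent set $D(w)=\{s:\ell(ws)<\ell(w)\}$ is always spherical. The $T_{\dot w}$ with $D(w)\cap J=\emptyset$ form a basis of $H$ as a right $H_J$-module. Induction on length gives:

$$\text{if }\ell(vw)<\ell(v)+\ell(w),\text{ then }T_vT_w\in\operatorname{span}\{T_u:\ell(u)<\ell(v)+\ell(w)\}.\tag{2.1}$$

The opposite algebra $H^o$ is a Hecke algebra for the basis $w\mapsto T_{w^{-1}}$. So all statements have left-right analogues.

Let $K$ be the simplicial complex whose simplices are the chains $\sigma=(J_0\subsetneq\dots\subsetneq J_i)$ of spherical subsets, with $\emptyset$ allowed. Put $J(\sigma)=J_0$. For $I\subseteq S$, let $K^I$ be the subcomplex of simplices with $J(\sigma)\cap I\neq\emptyset$. Define
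$$C_i=\bigoplus_{\dim\sigma=i}H_S\otimes_{H_{J(\sigma)}}H_S.$$
The differential is the alternating sum of the natural surjections to the summands indexed by the faces of $\sigma$.

**Lemma 2.1.** *Multiplication $C_0\to H_S$ makes $C_\bullet$ a bimodule resolution of $H_S$. It splits as a complex of right modules.*

*Proof.* Filter each summand by the right submodules $F_m$ generated by the $T_w\otimes1$ with $\ell(w)\le m$. The summand indexed by $\sigma$ has right basis $T_{\dot w}\otimes1$, where $w\in W_S$ and $D(w)\cap J(\sigma)=\emptyset$. The map to a face $\sigma'$ preserves this basis element if $D(w)\cap J(\sigma')=\emptyset$, and otherwise sends it into $F_{\ell(w)-1}$. Hence
$$F_m/F_{m-1}\cong\bigoplus_{w\in W_S,\ \ell(w)=m}C_\bullet(K,K^{D(w)};H_S).$$
The complex $K$ is a cone. For $D\neq\emptyset$ spherical, the order-preserving maps $J\supseteq J\cap D\subseteq D$ contract $K^D$. So the pieces with $m>0$ are acyclic, while $F_0=C_\bullet(K;H_S)$ resolves $H_S$. The augmented complex is bounded and consists of free right modules, so it splits. ∎

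Let $Y$ be a left $H$-module. Make $B=H\otimes Y$ a bimodule by
$$a*(x\otimes y)*b=xb\otimes ay.$$
Left multiplication on the first factor commutes with this structure. Therefore
$$U^i(Y):=\operatorname{Ext}^i_{H^e}(H,B)$$
is a left $H$-module, functorial in $Y$. Exchanging the two tensor factors identifies the bimodule $U^i(H)$ with $\operatorname{Ext}^i_{H^e}(H,H^e)$.

For spherical $J$, put
$$B^J=\{m\in B:h*m=m*h\text{ for all }h\in H_J\}.$$
Let $\operatorname{tr}_J:H_J\to R$ be the coefficient of $T_{\dot w_J}$. By (2.1), for $x,x'\in\widetilde W_J$ with $\ell(x)\le\ell(x')$,
$$\operatorname{tr}_J(T_xT_{x'^{-1}\dot w_J})=\delta_{x,x'}.$$
So the pairing $\operatorname{tr}_J(ab)$ is perfect. Define $T_x^\vee\in H_J$ by $\operatorname{tr}_J(T_{x'}T_x^\vee)=\delta_{x,x'}$, and put
$$\chi_J(y)=\sum_{x\in\widetilde W_J}T_x\otimes T_x^\vee y.$$
For $t\in N$ we have $T^\vee_{\dot w_Jt}=T_{t^{-1}}$. Consequently $\chi_\emptyset(y)=\sum_{t\in N}T_t\otimes T_{t^{-1}}y$, and
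$$\chi_J(y)=T_{\dot w_J}\chi_\emptyset(y)+(\text{terms whose first factor is shorter}).\tag{2.2}$$
For $J=\{s\}$, the relation $T_{\dot s}(T_{\dot s}-c_s)=q_sT_{\dot s^2}$ gives $T_t^\vee=T_{t^{-1}}(T_{\dot s}-c_s)$. Hence
$$\chi_{\{s\}}(y)=T_{\dot s}\chi_\emptyset(y)+\chi_\emptyset\big((T_{\dot s}-c_s)y\big).\tag{2.3}$$

**Lemma 2.2.** *For spherical $J$ and $i>0$ we have $\operatorname{Ext}^i_{H_J^e}(H_J,B)=0$. Moreover, for any choice of lifts,*
$$B^J=\bigoplus_{v\in W,\ D(v)\cap J=\emptyset}T_{\dot v}\,\chi_J(Y).$$

*Proof.* As an $H_J$-bimodule, $B=\bigoplus_vT_{\dot v}H_J\otimes Y\cong H_J\otimes Y'$, where $Y'=\bigoplus_vY$. The map $x\otimes y\mapsto(h\mapsto\operatorname{tr}_J(xh)y)$ identifies this bimodule with $\operatorname{Hom}_R(H_J,Y')$. The bar resolution gives
$$\operatorname{Ext}^i_{H_J^e}(H_J,\operatorname{Hom}_R(H_J,Y'))=\operatorname{Ext}^i_{H_J}(H_J,Y').$$
This vanishes for $i>0$. For $i=0$ it consists of the maps $h\mapsto hy$, which correspond to $\sum_xT_x\otimes T_x^\vee y$. ∎

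For $w\in W$ with $D=D(w)$, define
$$b_w(y)=T_{\dot w\dot w_D^{-1}}\chi_D(y)\in B^D.$$
By (2.2), the part of $b_w(y)$ of greatest length in the first factor is $T_{\dot w}\chi_\emptyset(y)$. Thus each $b_w$ is injective, and the sum of the $b_w(Y)$ is direct.

**Lemma 2.3.** *For every spherical $J$, we have $B^J=\bigoplus_{w:\,J\subseteq D(w)}b_w(Y)$.*

*Proof.* The right side lies in the left because $B^D\subseteq B^J$ for $J\subseteq D$.

The map $v\mapsto vw_J$ is a bijection from $\{v:D(v)\cap J=\emptyset\}$ to $\{w:J\subseteq D(w)\}$. By Lemma 2.2, any $m\in B^J$ is therefore a finite sum $\sum_{J\subseteq D(w)}T_{\dot w\dot w_J^{-1}}\chi_J(y_w)$. By (2.2), $m$ and $\sum b_w(y_w)$ have the same part of greatest length. Subtract and use induction on that length. ∎

By Lemmas 2.1 and 2.2 and adjunction, $\operatorname{Ext}^*_{H_S^e}(H_S,B)$ is the cohomology of
$$\mathcal B^\bullet=\operatorname{Hom}_{H_S^e}(C_\bullet,B)=\{f\in C^\bullet(K;B):f(\sigma)\in B^{J(\sigma)}\text{ for all }\sigma\}.$$
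Lemma 2.3 decomposes all the $B^J$ compatibly with their inclusions. It therefore gives an isomorphism of complexes, natural in $Y$:
$$\mathcal B^\bullet\cong\bigoplus_{w\in W}C^\bullet(K,K^{S\setminus D(w)};Y).\tag{2.4}$$
For the group algebra $RW_S$ and the trivial module $Y=R$, this recovers Davis's formula
$$\mathrm H^i(W_S;RW_S)\cong\bigoplus_{w\in W_S}\mathrm H^i(K,K^{S\setminus D(w)};R).\tag{2.5}$$

## 3. Proof of Theorem A

For a crossed product $\Delta=\Delta_1*\Omega$ and $\Delta$-modules $M,M'$, we use the Hochschild–Serre spectral sequence
$$\mathrm H^p(\Omega;\operatorname{Ext}^i_{\Delta_1}(M,M'))\Rightarrow\operatorname{Ext}^{p+i}_\Delta(M,M').\tag{3.1}$$

### Part (1)

The algebra $H=\bigoplus_{\omega\in\Omega}T_{\dot\omega}H_S$ is a crossed product. Let $\Delta\subset H^e$ be generated by $H_S^e$ and the $T_\omega\otimes T_\omega^{-1}$ for $\omega\in\widetilde\Omega$. Then $\Delta=H_S^e*\Omega$, and $H^e$ is a free right $\Delta$-module on the $T_{\dot\omega}\otimes1$. Hence $H=H^e\otimes_\Delta H_S$ and $U^*(Y)=\operatorname{Ext}_\Delta^*(H_S,B)$.

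Let $\widetilde\Omega$ act on $C_\bullet$ by conjugating both tensor factors and permuting the simplices. This makes $C_\bullet\to H_S$ a resolution of $\Delta$-modules. So the action of $\Omega$ in (3.1) is induced by its action on $\mathcal B^\bullet$:
$$(\omega f)(\sigma)=T_\omega*f(\omega^{-1}\sigma)*T_\omega^{-1}.$$
The decomposition $B=\bigoplus_\omega T_{\dot\omega}H_S\otimes Y$ splits $\mathcal B^\bullet$ into subcomplexes that $\Omega$ permutes simply transitively. By (2.4),
$$\mathrm H^i(\mathcal B^\bullet)\cong\mathbb Z\Omega\otimes_{\mathbb Z}V^i,\qquad V^i=\bigoplus_{w\in W_S}\mathrm H^i(K,K^{S\setminus D(w)};Y).$$

The trivial $\Omega$-module $\mathbb Z$ has a resolution by finitely generated free modules. For an induced module $M=\mathbb Z\Omega\otimes_{\mathbb Z}V$, universal coefficients therefore show that $\mathrm H^p(\Omega;M)=0$ for $p\ne r$. They also show that the natural map $\mathrm H^r(\Omega;\mathbb Z\Omega)\otimes_{\mathbb Z\Omega}M\to\mathrm H^r(\Omega;M)$ is bijective. Thus (3.1) gives
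$$U^{i+r}(Y)\cong\mathbb Z_{\epsilon_\Omega}\otimes_{\mathbb Z\Omega}\mathrm H^i(\mathcal B^\bullet)\cong V^i.\tag{3.2}$$
Both isomorphisms are natural in $Y$, and the first respects the left $H$-action. Taking $Y=H$ and using (2.5) proves (1).

### Part (2)

We first show that only $w=1$ contributes to (2.5). Let $D\neq\emptyset$ be spherical. As there is no finite component, some $s\notin D$ fails to commute with some $s'\in D$. We have $D\subseteq D(sw_D)\subseteq D\cup\{s\}$.

If $s$ were a descent, $sw_D$ would be the longest element of $W_{D\cup\{s\}}$, and this group would have exactly $\ell(w_D)+1$ reflections. But $s$ and $ss's$ are two reflections outside $W_D$. So $D(sw_D)=D=D(w_D)$.

It follows that $\mathrm H^*(K,K^{S\setminus D};R)$ occurs twice in (2.5). If $M\oplus M$ is a direct summand of $R$, then $M=0$ by Nakayama's lemma. Hence
$$\mathrm H^*(K,K^{S\setminus D};R)=0\quad(D\ne\emptyset),\qquad \mathrm H^*(K,K^S;R)\cong R[-d].\tag{3.3}$$
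These cochain complexes are bounded complexes of finitely generated free modules, so they are homotopy equivalent to $0$ and $R[-d]$ respectively.

Split $C^\bullet(K,K^S;\mathbb Z)$ into shifts of $\mathbb Z$ and of complexes $\mathbb Z\xrightarrow{m}\mathbb Z$ with $m\neq0$. Tensoring with the residue fields of $R$ shows that there is exactly one summand of the first kind, in degree $d$, and that every $m$ is a unit in $R$. Thus $\mathrm H^d(K,K^S;\mathbb Z)/\text{torsion}\cong\mathbb Z$, and its generator gives a generator of $\mathrm H^d(K,K^S;R)$.

Let $\kappa$ be a cocycle representing this generator, and let $\epsilon_K$ be the sign by which $\Omega$ acts on its class. In affine type, $(K,K^S)$ is the barycentric subdivision of an alcove relative to its boundary, so $\epsilon_K$ is the usual orientation character.

By (3.2) and (3.3), $U^i(Y)=0$ for $i\neq n$, and there is a natural bijection
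$$u:Y\to U^n(Y),\qquad u(y)=\big[\sigma\mapsto\kappa(\sigma)\chi_\emptyset(y)\big].$$
We now compute the left action.

By (3.3), $\kappa=\delta\eta$ for some $\eta\in C^{d-1}(K,K^{S\setminus\{s\}};R)$. The cochain $\eta\,\chi_{\{s\}}(y)$ lies in $\mathcal B^{d-1}$, so $\kappa\,\chi_{\{s\}}(y)$ is a coboundary. By (2.3),
$$T_{\dot s}\,u(y)=u\big((c_s-T_{\dot s})y\big).\tag{3.4}$$
For $\omega\in\widetilde\Omega$ we have $T_\omega*\chi_\emptyset(y)*T_\omega^{-1}=T_\omega^{-1}\chi_\emptyset(T_\omega y)$. Also $\omega[\kappa]=\epsilon_K(\omega)[\kappa]$. Passing to the twisted coinvariants in (3.2) gives
$$T_\omega\,u(y)=\epsilon(\omega)\,u(T_\omega y).\tag{3.5}$$

For $Y=H$, the map $u$ is an isomorphism of right modules. So $h\,u(1)=u(\nu(h))$ defines an algebra endomorphism $\nu$ of $H$. By (3.4) and (3.5), it has the stated values on generators, and therefore $\nu^2=1$. This proves (2). More generally we have shown, naturally in $Y$, that
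$$U^n(Y)\cong{}_\nu Y,\qquad U^i(Y)=0\quad(i\ne n).\tag{3.6}$$

### Part (3)

An invertible bimodule is finitely generated as a right module and has endomorphism ring $H$. By (1), $\mathrm H^*(W_S;RW_S)$ is therefore concentrated in one degree, has finite dimension $m$, and $H\cong M_m(H)$.

The quotient of $H$ by the relations $T_t=1$ for $t\in N$ is an ordinary Hecke algebra of $W$. Its parameters are constant on conjugacy classes. It has a character over $\overline R$ sending each $T_\omega$ to $1$ and each $T_s$ to a root of its quadratic relation, chosen constant on conjugacy classes.

So $H$ has a nonzero finite-dimensional module. If $e$ is the least dimension of such a module, the least dimension for $M_m(H)$ is $me$. Hence $m=1$. ∎

**Remark.** Let $R$ be a field, assume (PD$_d$), and let $M$ be a finite-dimensional right module. Taking $Y=M^*$ in (3.6) gives $\operatorname{RHom}_{H^o}(M,H)\cong{}_\nu M^*[-n]$. This extends the duality theorem of [OS].

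## 4. Proof of Theorem B

Put $\mathcal E=H\otimes_kH^o$. Recall that $\mathbf D\in D^b(\mathcal E)$ is a *rigid dualizing complex* if:

1. it has finite injective dimension over $H$ and over $H^o$;
2. its cohomology is finitely generated on both sides;
3. the natural maps $H\to\operatorname{RHom}_H(\mathbf D,\mathbf D)$ and $H\to\operatorname{RHom}_{H^o}(\mathbf D,\mathbf D)$ are isomorphisms;
4. $\mathbf D\cong\operatorname{RHom}_{\mathcal E}(H,\mathbf D\otimes_k\mathbf D)$ in $D(\mathcal E)$.

For noetherian algebras it is unique [VdB, Prop. 8.2].

Assume (PD$_d$) and put $\mathbf D_0=\mathbf D_R\otimes H$. It suffices to check axioms 1–3 for $\mathbf D_0$, and on one side only.

**Axiom 1.** Represent $\mathbf D_R$ by a bounded complex of injectives. We must show that $H\otimes I$ has finite injective dimension when $I$ is an injective $R$-module. Choose $\Omega'\subset\Omega$ of finite index and cohomological dimension $r$, and put $H'=H_S*\Omega'$.

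For spherical $J$, the $H_J$-module $H'\otimes I$ is a direct sum of copies of $H_J\otimes I\cong\operatorname{Hom}_R(H_J,I)$. It is injective because $H_J$ is noetherian. By Lemma 2.1, every $H_S$-module $M$ has a resolution of length $\dim K$ by sums of modules $H_S\otimes_{H_J}M$. So $\operatorname{Ext}^i_{H_S}(M,H'\otimes I)=0$ for $i>\dim K$.

By (3.1), $H'\otimes I$ has injective dimension at most $\dim K+r$ over $H'$. Induction and coinduction agree for a subgroup of finite index, so $H\otimes I\cong\operatorname{Hom}_{H'}(H,H'\otimes I)$. The same bound therefore holds over $H$.

**Axioms 2 and 3.** Axiom 2 is clear. Since $H$ is $R$-free and $\mathbf D_R$ has bounded finitely generated cohomology,
$$\operatorname{RHom}_H(\mathbf D_0,\mathbf D_0)=\operatorname{RHom}_R(\mathbf D_R,\mathbf D_R)\otimes H=H.$$
This is axiom 3.

**Axiom 4.** Let $R_2=R\otimes_kR$. Then $\mathcal E$ is free over its central subring $R_2$, and $\mathcal E\otimes_{R_2}R=H^e$. Let $I^\bullet$ be an injective resolution of $\mathbf D_R\otimes_k\mathbf D_R$ over $R_2$. The complex of $\mathcal E$-bimodules $I^\bullet\otimes_{R_2}\mathcal E$ represents $\mathbf D_0\otimes_k\mathbf D_0$.

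Its terms are injective over the noetherian ring $R_2$. As $\operatorname{Ext}^*_{\mathcal E}(H^e,-)=\operatorname{Ext}^*_{R_2}(R,-)$, they are acyclic for $\operatorname{Hom}_{\mathcal E}(H^e,-)$. Rigidity of $\mathbf D_R$ now gives, compatibly with both actions,
$$\operatorname{RHom}_{\mathcal E}(H^e,\mathbf D_0\otimes_k\mathbf D_0)\cong\operatorname{Hom}_{R_2}(R,I^\bullet)\otimes H^e\cong\mathbf D_R\otimes H^e.$$
By adjunction,
$$\operatorname{RHom}_{\mathcal E}(H,\mathbf D_0\otimes_k\mathbf D_0)\cong\operatorname{RHom}_{H^e}(H,\mathbf D_R\otimes H^e).$$

For $V\in D^b(R)$, consider the natural map
$$V\otimes^{\mathbf L}\operatorname{RHom}_{H^e}(H,H^e)\longrightarrow\operatorname{RHom}_{H^e}(H,V\otimes H^e).$$
Suppose first that $V$ is a module. By (3.6) with $Y=H\otimes V$, both sides are concentrated in degree $n$, where they are exact functors of $V$ that preserve direct sums. The map is an isomorphism for $V=R$, hence for all modules. By truncation it is an isomorphism for all bounded complexes. Thus
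$$\operatorname{RHom}_{\mathcal E}(H,\mathbf D_0\otimes_k\mathbf D_0)\cong{}_\nu\mathbf D_0[-n].$$

Since $\nu^2=1$, we have ${}_\nu\mathbf D_0\cong(\mathbf D_0)_\nu$. Therefore
$$\mathbf D_H\otimes_k\mathbf D_H\cong(\mathbf D_0)_\nu\otimes_k{}_\nu\mathbf D_0[2n].$$
The twists are now on the two actions not used in forming $\operatorname{RHom}_{\mathcal E}$. We obtain
$$\operatorname{RHom}_{\mathcal E}(H,\mathbf D_H\otimes_k\mathbf D_H)\cong(\mathbf D_0)_\nu[n]\cong\mathbf D_H.$$

**Noetherianity.** Filter $H$ by length. By (2.1), in $\operatorname{gr}H$ the product $T_vT_w$ is $T_{vw}$ if the lengths add, and is zero otherwise.

**Lemma 4.1.** *Let $H$ have affine type and let $L\subset\widetilde W$ be an abelian subgroup of finite index. Then $A_L=\bigoplus_{x\in L}RT_x\subset\operatorname{gr}H$ is a finitely generated commutative $R$-algebra, and $\operatorname{gr}H$ is a finite right $A_L$-module.*

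*Proof.* Commutativity is clear. Let $C=\{0<\alpha<1\text{ for all }\alpha>0\}$ be the base alcove, which $\widetilde\Omega$ stabilizes. For $\alpha>0$, define $k_\alpha(w)\in\mathbb Z$ by $k_\alpha(w)<\alpha<k_\alpha(w)+1$ on $wC$. Then
$$\ell(v^{-1}w)=\sum_{\alpha>0}|k_\alpha(w)-k_\alpha(v)|.\tag{4.1}$$
Write $v\preceq w$ if each $k_\alpha(v)$ lies weakly between $0$ and $k_\alpha(w)$. In that case $T_w=T_vT_{v^{-1}w}$.

By Dickson's lemma, applied in each orthant, every $\Sigma\subset\widetilde W$ has a finite subset $\Sigma_0$ such that each element of $\Sigma$ is $\succeq$ some element of $\Sigma_0$. Taking for $\Sigma$ the cosets $wL$ gives finiteness of the module. Taking $\Sigma=L\setminus\widetilde\Omega$ and using induction on length shows that $A_L$ is generated by finitely many elements together with the finitely generated algebra $R[L\cap\widetilde\Omega]$. ∎

Such an $L$ exists. Indeed, $W$ has a finitely generated abelian subgroup of finite index. Its preimage in $\widetilde W$ is finitely generated with finite conjugacy classes, so its centre has finite index.

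Hence $\operatorname{gr}H$ and $H$ are right noetherian, and by symmetry left noetherian. This proves Theorem B. ∎

**Corollary 4.2.** *Let $H$ have affine type over a field $k$. Let $P$ be a central polynomial subalgebra, possibly with some variables inverted, over which $H$ is finite. Then $H$ is projective over $P$, and $\operatorname{Hom}_P(H,P)\cong{}_\nu H$ as bimodules.*

*Proof.* The complex $\operatorname{RHom}_P(H,P)[\dim P]$ is a rigid dualizing complex of $H$ ([Ye, Prop. 5.9], [YZ, Ex. 3.11]). By uniqueness it is ${}_\nu H[n]$. Since $\operatorname{Hom}_P(H,P)\ne0$, we get $\dim P=n$, the stated isomorphism, and $\operatorname{Ext}^{>0}_P(H,P)=0$. As $P$ is regular, this vanishing implies projectivity. ∎

For the pro-$p$ Iwahori–Hecke algebra of any connected reductive group, such a $P$ exists by [V2] and Noether normalization. These algebras are therefore Frobenius over every Noether normalization of their centre, in every characteristic.

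## 5. Proof of Theorem C

We use the notation preceding Theorem C. Write $t_x$ for translation by $x\in\Lambda$, $E_x=E_{t_x}$, and $w_0$ for the longest element of $W_0$. Here $\epsilon(\omega)=\det\omega$, the determinant of the linear part.

We use the following standard consequences of (4.1).

- One has $\ell(t_{x+y})=\ell(t_x)+\ell(t_y)$ exactly when $x$ and $y$ lie in a common closed Weyl chamber.
- For $v\in W_0$, one has $\ell(vt_y)=\ell(v)+\ell(t_y)$ if $y\in\Lambda^+$, and $\ell(t_yv)=\ell(t_y)-\ell(v)$ if $y\in\Lambda^{++}$.
- If $s=s_{\alpha_i}$ and $\alpha_i(x)>0$, then lengths add on both sides of $s\cdot t_x=t_{sx}\cdot s$.

### 5.1. The Bernstein basis and the centre

We recall the alcove walk construction; see [V1]. Given a reduced expression $w=s_1\cdots s_l\omega$, put
$$E_w=T^{\pm}_{s_1}\cdots T^{\pm}_{s_l}T_\omega,\qquad T_s^+=T_s,\quad T_s^-=T_s-c_s.$$
The step from $s_1\cdots s_{i-1}C$ to $s_1\cdots s_iC$ crosses one hyperplane $\{\alpha=m\}$ with $\alpha>0$. The $i$-th sign is $+$ if $\alpha$ increases in this step, and $-$ otherwise. Since $E_w$ is $T_w$ plus shorter terms, the $E_w$ form a basis.

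Identities in this basis may be proved over the universal ring $R_u=\mathbb Z[q_s,c_s]$, with one pair of variables for each conjugacy class. They may therefore be proved over an algebraic closure $F$ of its fraction field.

Over $F$, put $q_w^{1/2}=\prod_i q_{s_i}^{1/2}$ and $\widetilde T_w=q_w^{-1/2}T_w$. The Bernstein elements are $\theta_x=\widetilde T_{t_y}^{-1}\widetilde T_{t_{x+y}}$, where $y$ and $x+y$ are dominant. They span a subalgebra $A_F\cong F[\Lambda]$, on which $W_0$ acts. For $s=s_{\alpha_i}$ and $f\in A_F$, the Bernstein–Lusztig relation ([Lu, §3], [V1]) implies
$$\widetilde T_sf-s(f)\widetilde T_s\in A_F,\quad\text{and this element is zero if }s(f)=f.\tag{5.1}$$

For $y$ sufficiently dominant, the translate by $y$ of the gallery above lies in the dominant chamber. Its length then increases exactly at the steps marked $+$. Since $T_s^-=q_sT_s^{-1}$, for $w=t_xv$ we obtain
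$$E_w=q_w^{1/2}\,\widetilde T_{t_y}^{-1}\widetilde T_{t_yw}=q_w^{1/2}\,\theta_x\,\widetilde T_{v^{-1}}^{-1}.\tag{5.2}$$
The third length fact above shows that $q_{t_x}^{1/2}$ is $W_0$-invariant in $x$. By specialization, the following therefore hold over every $R$.

- The element $E_w$ does not depend on the reduced expression.
- $A$ is a commutative subalgebra, on which $W_0$ acts by the automorphisms $E_x\mapsto E_{vx}$.
- The projection $p:H\to A$ that kills all $E_w$ with $w\notin\Lambda$ is left $A$-linear.
- The orbit sums $z_\lambda=\sum_{x\in W_0\lambda}E_x$, for $\lambda\in\Lambda^+$, are central. They form a basis of $Z=A^{W_0}$.

In particular, $\tau=\operatorname{Alt}\circ p$ is $Z$-linear. The elements $a_\mu=\operatorname{Alt}(E_\mu)$, for $\mu\in\Lambda^{++}$, form a basis of $\mathfrak a$. So $Z$ and $\mathfrak a$ commute with base change. By Lemma 4.1, $\operatorname{gr}H$ is finite over $\operatorname{gr}A$, which is finite over $(\operatorname{gr}A)^{W_0}=\operatorname{gr}Z$. Hence $H$ is finite over $Z$.

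To see that $Z$ is the whole centre, it suffices to show that a central element $z$ of $\operatorname{gr}H$ lies in $\operatorname{gr}Z$. Let $w$ be in the support of $z$, and choose $y\in\Lambda$ in the open Weyl chamber containing $wC$. By (4.1), lengths add in $t_{my}w$ for all $m\ge1$. So all the $t_{my}wt_{-my}$ lie in the finite support of $z$. The linear part of $w$ therefore fixes $y$, and so $w\in\Lambda$.

Finally, if $s=s_{\alpha_i}$ and $\alpha_i(x)>0$, compare the coefficients of $T_{st_x}$ in $T_sz=zT_s$. This shows that $T_{t_x}$ and $T_{t_{sx}}$ have the same coefficient in $z$. Hence $z\in\operatorname{gr}Z$.

### 5.2. The twisted trace identity

**Lemma 5.1.** *One has $\tau(ah)=\tau(h\nu(a))$ for all $a,h\in H$.*

*Proof.* We work over $F$, where $\nu(\widetilde T_w)=\det(w)\widetilde T_{w^{-1}}^{-1}$. The elements $a$ that satisfy the identity for all $h$ form a subalgebra. So it suffices to treat $a\in A_F$, and $a=\widetilde T_s$ with $s=s_{\alpha_i}$.

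*The case $a=f\in A_F$.* Let $p_0(h)$ be the coefficient of $\widetilde T_{w_0}$ in $h$, in the left $A_F$-basis $(\widetilde T_v)_{v\in W_0}$. By (5.1), $p_0(hf)=p_0(h)w_0(f)$. Since $\widetilde T_{v^{-1}}^{-1}\widetilde T_{w_0}=\widetilde T_{vw_0}$, equation (5.2) gives $p(h)=p_0(h\widetilde T_{w_0})$.

For dominant $y$, lengths add on both sides of $t_{-y}w_0=w_0t_{-w_0y}$. Also $\nu(\theta_{-y})=\widetilde T_{t_{-y}}$. Thus
$$\nu(f)\widetilde T_{w_0}=\widetilde T_{w_0}w_0(f)$$
for $f=\theta_{-y}$, and hence for all $f\in A_F$. Therefore
$$p(h\nu(f))=p_0\big(h\widetilde T_{w_0}w_0(f)\big)=p(h)f=p(fh).$$

*The case $a=T:=\widetilde T_s$.* The difference $\xi=T-T^{-1}$ is a scalar. For $f\in A_F$, the element $g=Tf-s(f)T^{-1}$ lies in $A_F$ by (5.1).

We claim that $s(g)=g$. By linearity we may assume $s(f)=\pm f$. If $s(f)=f$, then $g=\xi f$. If $s(f)=-f$, then $Tg=f+TfT=gT$, and (5.1) forces $s(g)=g$. In particular $\operatorname{Alt}(g)=0$.

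Put $T'_v=\widetilde T_{v^{-1}}^{-1}$ for $v\in W_0$. The braid and quadratic relations give $p(T'_sT'_v)=p(T'_vT'_s)=\delta_{v,s}$. For $h=fT'_v$ we have $Th=s(f)T'_sT'_v+gT'_v$. Hence
$$\tau(Th)=-\delta_{v,s}\operatorname{Alt}(f)=-\tau(hT^{-1})=\tau(h\nu(T)).\qquad∎$$

Give $\operatorname{Hom}_Z(H,\mathfrak a)$ its usual bimodule structure $(a\phi b)(h)=\phi(bha)$. By the lemma, $h\mapsto\tau(h\,\cdot)$ is a bimodule map ${}_\nu H\to\operatorname{Hom}_Z(H,\mathfrak a)$.

### 5.3. The case where (c) holds

Condition (c) says that there are $\lambda_j\in\Lambda$ with $\alpha_i(\lambda_j)=m_i\delta_{ij}$. Put $\rho=\sum_j\lambda_j$ and $\Lambda_0=\Phi^\perp\subset\Lambda$. Then
$$\Lambda^+=\Lambda_0\oplus\bigoplus_j\mathbb N\lambda_j,\qquad\Lambda^{++}=\rho+\Lambda^+.$$
In $\operatorname{gr}H$, the first length fact gives $z_\lambda z_\mu=z_{\lambda+\mu}$ and $z_\lambda a_\mu=a_{\lambda+\mu}$.

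Define an algebra map $\varphi:R[\Lambda^+]\to Z$ by $e^{\lambda_j}\mapsto z_{\lambda_j}$ and $e^x\mapsto E_x$ for $x\in\Lambda_0$. Modulo shorter terms, $\varphi(e^\lambda)=z_\lambda$ and $\varphi(e^\lambda)a_\rho=a_{\lambda+\rho}$. So $\varphi$ is an isomorphism and $\mathfrak a$ is free over $Z$ on $a_\rho$. Sending $e^{\lambda+\rho}$ to $\varphi(e^\lambda)a_\rho$ gives
$$(R[\Lambda^+],R[\Lambda^{++}])\cong(Z,\mathfrak a).\tag{5.3}$$
Put $\operatorname{tr}=\tau/a_\rho:H\to Z$, so that $\operatorname{tr}(E_\rho)=1$.

*Suppose first that $R$ is a field.* Corollary 4.2 applies with $P=Z$. Thus $H$ is projective over $Z$, and there is a bimodule isomorphism ${}_\nu H\cong\operatorname{Hom}_Z(H,Z)$. Let $\phi_0$ be the image of $1$, and let $z\in H$ correspond to $\operatorname{tr}$.

Lemma 5.1 gives $\nu(a)z=z\nu(a)$ for all $a$. So $z\in Z$ and $\operatorname{tr}=z\phi_0$. Evaluating at $E_\rho$ shows that $z$ is a unit. Hence the pairing $\operatorname{tr}(hh')$ is perfect.

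*Now let $R=R_u$.* The finite $Z$-module $H$ is flat over $R_u$. We have just shown that it is flat over $Z$ on every fibre over $\operatorname{Spec}R_u$. By the fibrewise flatness criterion [EGA, 11.3.10], it is flat, hence projective, over $Z$.

The pairing $\operatorname{tr}(hh')$ is perfect over every residue field of $Z$, so it is perfect. Finally, $Z$ is a polynomial ring over $\mathbb Z$ with some variables inverted. Finitely generated projective modules over such a ring are free [Sw].

Base change from $R_u$ now proves (b) and part (1) for every $R$, whenever (c) holds.

### 5.4. Arbitrary root data

Let $\varpi_i\in\mathbb Q\check\Phi$ be the fundamental coweights, and put
$$\Lambda'=\Lambda+\sum_i\mathbb Z\,m_i\varpi_i,\qquad\Gamma=\Lambda'/\Lambda.$$
The roots are integral on $\Lambda'$, and $\Lambda'$ contains the coroots. So $\Lambda'$ defines a root datum with the same Weyl group, which acts trivially on the finite group $\Gamma$. This root datum satisfies (c).

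We have $\alpha(\Lambda')=\alpha(\Lambda)$ for simple roots $\alpha$, and hence for all roots. So $W$ and $W'=\Lambda'\rtimes W_0$ have the same orbits on affine root hyperplanes. The given parameters therefore define a Hecke algebra $H'$ of $W'$.

The algebra $H'$ is $\Gamma$-graded with degree-zero part $H$, and each graded component has the form $T_\omega H$ with $\ell(\omega)=0$. The objects $Z'$, $\mathfrak a'$ and $\tau'$ are graded, with degree-zero parts $Z$, $\mathfrak a$ and $\tau$. The isomorphism (5.3) for $\Lambda'$ is graded too. Its degree-zero part proves (5.3) for $\Lambda$.

Use (5.3) to regard $Z'$ and $\mathfrak a'$ as spans of monomials in $R[\Lambda']$.

**Lemma 5.2.** *For $\gamma\in\Gamma$, multiplication gives isomorphisms*
$$Z'_{-\gamma}\cong\operatorname{Hom}_Z(Z'_\gamma,Z),\qquad\mathfrak a'_{-\gamma}\cong\operatorname{Hom}_Z(Z'_\gamma,\mathfrak a).$$

*Proof.* For each $i$, the coset $\gamma$ contains a dominant $x$ with $\alpha_i(x)=0$. To find one, first arrange $\alpha_i(x)=0$ using $\alpha_i(\Lambda')=\alpha_i(\Lambda)$. Then add a large multiple of $|\Gamma|\sum_{j\neq i}m_j\varpi_j$.

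Inverting the monomials of $Z$ turns $Z'_\gamma$ into a free $R[\Lambda]$-module of rank one. So every $Z$-linear map $Z'_\gamma\to R[\Lambda]$ is multiplication by a unique $f\in R[\Lambda']$ of degree $-\gamma$.

The map lands in $Z$ exactly when $y+x$ is dominant for every $y$ in the support of $f$ and every dominant $x\in\gamma$. By the first paragraph, this holds exactly when every such $y$ is dominant. The same argument with strict dominance applies to $\mathfrak a$. ∎

Summing over $\gamma$ gives $\mathfrak a'\cong\operatorname{Hom}_Z(Z',\mathfrak a)$. By §5.3 and adjunction,
$$H'\cong\operatorname{Hom}_{Z'}(H',\mathfrak a')\cong\operatorname{Hom}_Z(H',\mathfrak a),\qquad h\longmapsto\big(h'\mapsto\tau'(hh')_0\big),$$
where the subscript denotes the degree-zero component. This map sends $H'_\gamma$ into $\operatorname{Hom}_Z(H'_{-\gamma},\mathfrak a)$. Its degree-zero part is therefore an isomorphism, which proves part (1).

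We have proved (c)⇒(b), and (b)⇒(a) is clear. Assume (a). After base change we may assume that $R$ is a field, so that $Z=R[\Lambda^+]$ is a noetherian domain.

The $Z$-module $H'\cong H^{|\Gamma|}$ is flat. Since $H'$ is a nonzero free $Z'$-module, $Z'$ is flat over $Z$. Each $Z'_\gamma$ is then a nonzero finitely generated projective $Z$-module, so its trace ideal is $Z$. By Lemma 5.2 this means $Z'_{-\gamma}Z'_\gamma=Z$.

Hence $\gamma$ contains an element $x$ such that both $x$ and $-x$ are dominant. All roots vanish on this $x$. Apply this to the coset of $m_i\varpi_i$. Then $\lambda_i=m_i\varpi_i-x$ lies in $\Lambda$ and satisfies $\alpha_j(\lambda_i)=m_i\delta_{ij}$. This is (c). ∎

**Example.** For $\mathrm{SL}_2$, with $s_1$ the finite reflection, we have $\rho=\check\alpha$ and
$$E_{\check\alpha}=T_{s_0}T_{s_1},\qquad E_{-\check\alpha}=(T_{s_1}-c_{s_1})(T_{s_0}-c_{s_0}).$$
For all values of the four parameters, $\operatorname{tr}$ vanishes on $1$, $T_{s_0}$ and $T_{s_1}$, and $\operatorname{tr}(T_{s_0}T_{s_1})=1=-\operatorname{tr}(T_{s_1}T_{s_0})$.
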